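\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\title{Finite equivalence relations and intersections of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\vspace{5mm}
\noindent 2020 MSC scheme numbers: 12F20, 14H05, 14J50, 20B25
\begin{abstract}
We give an algorithm deciding whether finitely many subfields of finite index in a function field have an intersection of finite index. It applies to curves over finite fields and to surfaces in characteristic zero.
\end{abstract}

\section{Statement of the result}
Let $L$ be a finitely generated extension of a field $k$, of transcendence degree $n$. Let $K_1,\dots,K_s$ be subfields of finite index in $L$, containing $k$. Can one decide whether
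\begin{equation}\label{K}
K=K_1\cap\dots\cap K_s
\end{equation}
has finite index too? Geometrically, we are given generically finite rational maps $X\dashrightarrow Y_i$, and we ask whether their fibers generate an equivalence relation whose generic class is finite. For $n=1$ and $s=2$ the question is whether the correspondence $Y_1\leftarrow X\to Y_2$ has a {\em core} \cite{kri}. For $L=k(x)$ it is whether two rational functions $f_1,f_2$ have a {\em common composite} $u_1\circ f_1=u_2\circ f_2$.

If the answer is yes, a search will confirm it. The difficulty is to know when the search may be abandoned. We prove
\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $k$ is finite and $n=1$;
\item[(b)] $k$ is finitely generated over $\Q$ and $n\leq 2$.
\end{itemize}
From $L,K_1,\dots,K_s$ one can compute an integer $N_0$ such that $[L:K]$ is either infinite or at most $N_0$. Consequently the finiteness of $[L:K]$ is decidable, and when this degree is finite, $K$ can be computed.
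\end{theorem}
All fields are given by generators and relations. For $n=1$ an intersection of infinite index consists of constants, so $K$ is computed in every case. Moreover, $N_0$ then depends only on $k$, the degrees $[L:K_i]$, the genus of $L$ and the degree of its constant field. Thus two rational functions over $\F_q$ which have a common composite have one whose degree is bounded in terms of $q$ and their degrees. No restriction is placed on wild ramification.

The case $n=2$ applies to lattice walks in an octant with arbitrary steps. If $P(x,y,z)$ is the Laurent polynomial of the steps, the orbit of the model in the sense of \cite{bbm} is finite exactly when $\Q(P,y,z)$, $\Q(P,x,z)$, $\Q(P,x,y)$ have an intersection of finite index in $\Q(x,y,z)$. Taking $k=\Q(P)$, we see that this is decidable.

For polynomials in characteristic zero, common composites are described by the theorems of Ritt. In characteristic $p$, Beals, Wetherell and Zieve \cite{bwz} gave criteria for polynomials, and an algorithm testing for a composite of degree below a prescribed bound. For rational functions, Pakovich \cite{pak} points out the lack of an evident algorithm even over the complex numbers. The procedures of Bostan, Bousquet-M\'elou and Melczer \cite{bbm} and of Buchacher \cite{buc} need not stop when the orbit is infinite. The intersection algorithm in \cite{opps} is proved to stop when one of the subfields is algebraically closed in $L$, which is the situation opposite to ours. The two cases we aim at are curves in characteristic $p$ and surfaces. Curves in characteristic zero are included because the proof for surfaces needs them.

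We work with the generic graph of the correspondence, studied by Krishnamoorthy \cite{kri}, and with its normal quotients, a method due to Praeger (see \cite{psv}). The point is that a suitable quotient has a Galois closure which is reached from $L$ in a bounded number of steps. Section \ref{sgraph} proves this, except when the group has a large alternating or classical composition factor. Sections \ref{scurves} and \ref{ssurf} exclude such factors geometrically and complete the proof. We use the classification of finite simple groups, in the form given in Appendix A.

The resulting bound is much too large for practical use. We do not treat $n\geq3$, nor do we determine $K$ when $n=2$ and the index is infinite; see Appendix B.

\section{The graph of the correspondence}\label{sgraph}
Let $p\ge0$ be the characteristic. In case (a) we may assume that all $L/K_i$ are separable. Indeed, $K_i=\tilde K_i^{p^{a_i}}$ with $L/\tilde K_i$ separable, and $\tilde K^{p^a}\subset K\subset\tilde K$ for $\tilde K=\bigcap\tilde K_i$ and $a=\max a_i$. Once the $L/K_i$ are separable, so is $L/K$ if it is finite. Otherwise $K\subset L^p$, so $K^{1/p}$ lies in every $K_i$ and $K$ is perfect, which is absurd.

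Put $L_0=L$, and let $L_{r+1}$ be the compositum of the normal closures of $L_r$ over $K_1,\dots,K_s$. These fields and their automorphisms can be computed \cite[Ch.~19]{fj}. We shall see that $[L:K]\leq N_0$ forces $L_{N_0}$ to be the Galois closure of $L/K$. Given $N_0$, we therefore test whether $L_{N_0}$ is normal over every $K_i$, and whether the groups ${\rm Gal}(L_{N_0}/K_i)$ generate a group of order at most $N_0!$. If both tests succeed, $K$ is the fixed field of that group. If not, $[L:K]=\infty$.

It remains to bound $N=[L:K]$, which we now assume finite. Let $M$ be the Galois closure of $L/K$, and put
$$G={\rm Gal}(M/K),\quad H={\rm Gal}(M/L),\quad H_i={\rm Gal}(M/K_i).$$
For a field $E\supset k$, let $c(E)$ be the degree over $k$ of its constant field. Fix an integer $d\geq2$ with
$$d\geq\sum_i[L:K_i],\qquad d\geq c(L).$$

The graph $\Gamma$ has vertex set $G/H$. Two distinct vertices are adjacent if they have the same image in some $G/H_i$. By (\ref{K}) the $H_i$ generate $G$, so $\Gamma$ is connected. Its valency is less than $d$, and $G$ acts faithfully and transitively on its $N$ vertices.

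A ball $B(v,r)$ has at most $d^r$ vertices. Denote its pointwise stabilizer by $G_v(r)$, and put $G_v=G_v(0)$. For $v=H$, induction on $r$ shows that $L_r$ is the fixed field of $G_v(r)$. In particular $[L_r:L]\leq(d^r)!$. The least $\rho$ with $G_v(\rho)=1$ will be called the {\em depth}; thus $M=L_\rho$.

The group $G_v(r)/G_v(r+1)$ embeds in a power of the symmetric group of degree $d$. Hence
\begin{equation}\label{primes}
\mbox{every prime divisor of $|H|$ is at most $d$.}
\end{equation}
Let $G^0$ be the subgroup acting trivially on the constants of $M$. It has $c(L)/c(K)\leq d$ orbits on $\Gamma$, so the prime divisors of $[G:G^0]$ are also at most $d$.

Let $A$ be normal in $G$, and let $\hat A$ be the kernel of the action of $G$ on the set of $A$-orbits. The {\em quotient by $A$} consists of the field $M'=M^{\hat A}$, the group $G'=G/\hat A$, and the subfields $L'=L\cap M'$ and $K_i\cap M'$. These are data of the same kind, with the same $K$ and $d$, and their graph is $\Gamma/A$. Balls map onto balls. Therefore
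\begin{equation}\label{inside}
\mbox{if the quotient has depth at most $r$, then $M'\subset L_r$.}
\end{equation}
If $N>C\ge1$, choose $A$ maximal among the normal subgroups with more than $C$ orbits. The quotient then has more than $C$ vertices, and each of its non-trivial normal subgroups has at most $C$ orbits. We call such a quotient {\em $C$-minimal}.

The aim of this section is the following estimate. The numbers $\mu(T)$ and $\Lambda(T)$ are defined in Appendix A.
\begin{proposition}\label{depth}
Let $S$ be a normal subgroup of $G$ with at most $C$ orbits on $\Gamma$.
\begin{itemize}
\item[(i)] If $S$ is abelian, then $\rho\leq3C$.
\item[(ii)] Suppose that $S$ is minimal normal and $S\simeq T^l$ with $T$ non-abelian simple. If $T$ embeds in $GL_m$ over some field, then $\rho\leq11Cm^2$.
\item[(iii)] Suppose that $S\simeq T^l$ with $T$ alternating or classical, and $\Lambda(T)>1$. Then $\rho\leq10Cd\,\mu(T)$.
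\end{itemize}
\end{proposition}
Bounds for vertex stabilizers in groups with composition factors of bounded rank were obtained by Praeger, Pyber, Spiga and Szab\'o \cite{ppss}. We give a direct proof of what we need. It compares the stabilizers of adjacent balls, as in the classical arguments of Thompson and Wielandt.

\begin{lemma}\label{comm}
If $S\cap G_v(r)=1$, then $\rho\leq r+2C$.
\end{lemma}
{\bf Proof.} Since $\Gamma/S$ is connected, every ball of radius $C-1$ meets every $S$-orbit. Hence an element of $G_v(C-1)$ which centralizes $S$ is trivial.

The group $S$ is generated by
$$\Sigma=\{\sigma\in S:{\rm dist}(v,\sigma v)\leq2C-1\}.$$
To see this, follow a path from $v$ to $\sigma v$, and choose at each of its vertices an $S$-translate of $v$ within distance $C-1$. Now let $h\in G_v(r+2C)$ and $\sigma\in\Sigma$. Then $\sigma^{-1}h\sigma\in G_v(r)$, so $h^{-1}\sigma^{-1}h\sigma\in S\cap G_v(r)=1$. Thus $h$ centralizes $S$, and $h=1$. $\Box$

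\medskip
Let $T$ be one of the simple factors of $S$, and let $R(v,r)$ be the projection of $S\cap G_v(r)$ to $T$. For $r\geq1$ and ${\rm dist}(v,w)\leq1$ we have $G_w(r+1)\subset G_v(r)\subset G_w$, and the first group is normal in the last. Hence
\begin{equation}\label{normal}
R(w,r+1)\mbox{ is a normal subgroup of }R(v,r).
\end{equation}
\begin{lemma}\label{stab}
Let $T$ act on an ordered set in which every chain has at most $\lambda$ strict inequalities. For $r\geq r_0$, let $Y(v,r)$ be elements of this set such that
\begin{itemize}
\item $Y(\sigma v,r)=\sigma Y(v,r)$ for $\sigma\in S$, where $S$ acts through $T$;
\item $Y(w,r+1)\leq Y(v,r)$ whenever ${\rm dist}(v,w)\leq1$.
\end{itemize}
Then for some $r\leq r_0+2C\lambda+1$ the element $Y(v,r)$ is independent of $v$ and fixed by $T$.
\end{lemma}
{\bf Proof.} Each sequence $Y(v,r_0),Y(v,r_0+2),\dots$ drops at most $\lambda$ times, and the positions of the drops depend only on the $S$-orbit of $v$. So there is $r'\leq r_0+2C\lambda$ with $Y(v,r')=Y(v,r'+2)$ for all $v$. If ${\rm dist}(v,w)\leq1$, then $Y(w,r'+1)$ lies between these two elements. By connectedness it is independent of $w$, and hence it is fixed by $T$. $\Box$

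\medskip\noindent
{\bf Proof of Proposition \ref{depth}.} (i) An element of $S\cap G_v(C)$ centralizes $S$ and is therefore trivial. Apply Lemma \ref{comm}.

(ii) The centralizer of a subset of $T$ depends only on its linear span. So a chain of centralizers in $T$ has at most $m^2$ strict inclusions. Let $Y(v,r)$ be the centralizer in $T$ of the Fitting subgroup of $R(v,r)$, and order centralizers by reverse inclusion. By (\ref{normal}), Lemma \ref{stab} applies. For some $r_1\leq2Cm^2+2$ this centralizer is normal in $T$. The centralizer of a non-trivial nilpotent subgroup is neither $1$ nor $T$. Thus the Fitting subgroup of $R(v,r)$ is trivial for all $v$ and all $r\geq r_1$.

For such $r$ the socle of $R(v,r)$ is a product of non-abelian simple groups. It has at most $m^2$ factors, because the partial products have distinct centralizers. By (\ref{normal}), the socle of $R(w,r+1)$ is a product of some of these factors. A second application of Lemma \ref{stab} shows that the socle is normal in $T$ for some $r\leq r_*=4Cm^2+3$. Using (\ref{normal}) once more, we get $R(v,r)\in\{1,T\}$ for all $r\geq r_*$, all $v$ and all factors $T$.

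Suppose that $S\cap G_v(r_*+1)$ projects onto every factor, for every $v$. Then $S\cap G_v(r_*)$ is a subdirect product of non-abelian simple groups, and hence a direct product of such groups. Its normal subgroup $S\cap G_v(r_*+1)$ has a direct complement. The projections of this complement are central in the factors, so the complement is trivial. It follows that
$$S\cap G_v(r_*)=S\cap G_v(r_*+1)\subset S\cap G_w(r_*)$$
for adjacent $v,w$. The group $S\cap G_v(r_*)$ is then independent of $v$, hence trivial, a contradiction.

So $R(w,r_*+1)=1$ for some $w$ and some factor. For this factor $R(v,r_*+1+C)=1$ for all $v$, since $v$ is within distance $C-1$ of the orbit $Sw$. As $G$ permutes the factors transitively, the same holds for every factor. Lemma \ref{comm} gives $\rho\leq r_*+1+3C\leq11Cm^2$.

(iii) Write $\mu=\mu(T)$. If $T$ is classical of characteristic $\ell$, let $Y(v,r)$ be the subgroup of $R(v,r)$ generated by the elements of order prime to $\ell$. If $T$ is alternating, let $Y(v,r)=R(v,r)$ and ignore all references to $\ell$.

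Consider the subgroups of $T$ which are generated by elements of order prime to $\ell$ and whose order has no prime factor greater than $d$. They include the $Y(v,r)$, by (\ref{primes}). Order them by subnormal inclusion. A strict inclusion at least doubles the prime-to-$\ell$ part of the order, and this part is at most $2^{3d\mu}$ by Lemma \ref{simple}. Lemma \ref{stab} therefore applies with $\lambda=3d\mu$, and some $Y(v,r)$ is independent of $v$ and normal in $T$. It is not $T$, since $\Lambda(T)>1$. So it is trivial.

In the classical case, the $R(v,r)$ are $\ell$-groups from this value of $r$ on. They lift uniquely to $\ell$-subgroups of the linear group acting on the natural module $V$, and have non-zero fixed subspaces. Apply Lemma \ref{stab} to these subspaces, with $\lambda=\dim V\leq\mu$. Since $V$ is irreducible, we obtain $R(v,r)=1$.

In both cases $S\cap G_v(r)=1$ for some $r\leq6Cd\mu+2C\mu+3$, and Lemma \ref{comm} completes the proof. $\Box$

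\section{Proof of Theorem \ref{main} for curves}\label{scurves}
There are two steps. We first show that a $C$-minimal quotient has bounded depth. We then choose $C$ so that its Galois closure has genus at least two.

For a function field $E$ in one variable, let $X_E$ be the smooth projective curve over $\bar k$ with ring of functions $E\otimes_k\bar k$. It has $c(E)$ components, each of genus $g(E)$. Its canonical degree is $\kappa(E)=c(E)(2g(E)-2)$. For a subgroup $A\subset G$, the Hurwitz formula reads
\begin{equation}\label{hur}
\kappa(M)=|A|\,\kappa(M^A)+\sum_{\sigma\in A\setminus\{1\}}i(\sigma),
\end{equation}
where $i(\sigma)\geq0$ is the number of fixed points of $\sigma$ on $X_M$, counted with multiplicity \cite[IV, \S1]{lf}.

Fix $b\geq2c(L)(g(L)+d)$. This number bounds $|\kappa(L)|$, and also the degree $\kappa(L)-[L:K_i]\kappa(K_i)$ of the different of each map $X_L\to X_{K_i}$. The same $b$ serves for every quotient.

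\subsection{The large simple factors}
\begin{lemma}\label{genus}
$|\kappa(L_r)|\leq b\,d^r[L_r:L]$.
\end{lemma}
{\bf Proof.} Take $v=H$. By (\ref{hur}),
$$|G_v(r)|\,\kappa(L_r)=|H|\,\kappa(L)+\sum_{\sigma\in H\setminus G_v(r)}i(\sigma).$$
Each $\sigma$ in the sum fixes some $u\in B(v,r-1)$ and moves a neighbor $u'$ of $u$. There are at most $d^r-1$ such pairs $(u,u')$. For a given pair, both $G_u$ and $G_{u'}$ lie in a conjugate $P$ of some $H_i$, and (\ref{hur}) gives
$$\sum_{\sigma\in P\setminus G_{u'}}i(\sigma)=|H|\kappa(L)-|H_i|\kappa(K_i)\leq b|H|.$$
Adding these inequalities proves the lemma. $\Box$

\medskip
We combine this upper bound with a divisibility property of $\kappa(M)$. The idea of using the cyclic Sylow subgroups of inertia groups for this purpose goes back to Kulkarni \cite{kul}.
\begin{proposition}\label{large}
There is a computable $m_0(d,b,C)$ with the following property. If $S\simeq T^l$ is normal in $G$ and has at most $C$ orbits, then $T$ is not alternating or classical of degree $m\geq m_0$.
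\end{proposition}
{\bf Proof.} Write $\Lambda=\Lambda(T)$ and $\mu=\mu(T)$. We may assume $\Lambda>1$, so that $\rho\leq10Cd\mu$. We shall prove
\begin{equation}\label{Lam}
\Lambda\leq4^{db}\,b\,d^{\rho+1}.
\end{equation}
This bounds $(\log\Lambda)/\mu$, and hence bounds $m$ by Lemma \ref{simple}.

Let $e_i(x)$ be the ramification index of $x\in X_L$ over $X_{K_i}$. Let $Z$ be the set of points at which some $e_i$ exceeds $1$. Then
$$|Z|\leq db,\qquad \eta:=\prod_{x\in Z}\prod_ie_i(x)\leq2^{db}.$$

Fix $y\in X_K$, and let $I\subset G$ be the inertia group of a point of $X_M$ above $y$. The points $x\in X_L$ above $y$ correspond to the $I$-orbits on $\Gamma$. The ramification index $e(x)$ over $X_K$ is the length of the orbit.

If $x,x'$ have the same image in $X_{K_i}$, then $e(x)/e_i(x)=e(x')/e_i(x')$. As $\Gamma$ is connected, any two points above $y$ are joined by a chain of such steps in which no point is repeated. Hence $e(x)$ divides $\eta\,e(x')$ for all $x,x'$ above $y$. Summing over $x'$ shows that $e(x)$ divides $\eta N$.

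We claim that
\begin{equation}\label{div}
\Lambda\mbox{ divides the integer }\eta N/e(x).
\end{equation}
Let $t$ be a prime factor of $\Lambda$. Since $t\neq p$, a Sylow $t$-subgroup of $I$ is cyclic. The group $T$ contains $U\times U$, with $U$ as in Appendix A. After conjugation, Sylow $t$-subgroups of $I$ and of $U\times U$ lie in one Sylow subgroup of $G$. Their intersection is cyclic, so its order is at most the $t$-part $|U|_t$ of $|U|$. Therefore $|U|_t$ divides $[G:I]$. Since $t>d$ does not divide $|H|$, and $e(x)$ divides $|I|$, we get (\ref{div}). In particular, $\Lambda$ divides $N$.

Suppose first that for some $y$ the group $I$ meets every $G_v$ non-trivially. A non-trivial element of $I\cap G_v$ fixes some $u\in B(v,\rho-1)$ and moves a neighbor $u'$. The orbit $Iu'$ then corresponds to a point of $Z$. Thus every vertex is within distance $\rho$ of such an orbit, and there are at most $b\,d^{\rho+1}$ points above $y$. Hence $N\leq b\,d^{\rho+1}\eta\,e(x)$, and (\ref{Lam}) follows from (\ref{div}).

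In the remaining case, above every $y$ there is a point $x$ with $e(x)=|I|$. Write the Hurwitz formula for $M/K$ as
$$\frac{\kappa(M)}{|H|}=N\kappa(K)+\sum_y\frac N{|I_y|}\,\delta_y,$$
where the integers $\delta_y$ are the different exponents. By (\ref{div}), $\eta\,\kappa(M)/|H|$ is an integer multiple of $\Lambda$.

This multiple is not zero. Indeed, $|T|$ has a prime factor greater than $d$, so $T\subset G^0$, whereas a curve of genus one has a solvable automorphism group. Lemma \ref{genus} with $r=\rho$ now gives $\Lambda\leq\eta\,b\,d^\rho$, and (\ref{Lam}) holds again. $\Box$

\subsection{The bound for $N$}
In this subsection ``bounded'' means bounded by a computable function of $k,d,b$. We use two arithmetic facts.
\begin{description}
\item[(A1)] If $k$ is finitely generated over $\Q$, the finite subgroups of $GL_w(k)$ have order computably bounded in terms of $k$ and $w$.
\item[(A2)] Let $k$ be finite or finitely generated over $\Q$. If $g(E)\leq1$, the finite groups of $k$-automorphisms of $E$ have order computably bounded in terms of $k$ and $c(E)$.
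\end{description}
For (A1), restrict scalars to a purely transcendental extension of $\Q$, specialize, and apply Minkowski's theorem.

Over a finite field, (A2) follows from the order of $PGL_2$ and Hasse's bound. In characteristic zero and genus zero, it follows from (A1) applied to the space of regular vector fields. In genus one, a subgroup of index at most $6c(E)$ consists of translations by rational torsion points of the Jacobian. Specialization embeds these points in an elliptic curve over a number field of bounded degree. Their number is then bounded by the theorem of Merel \cite{mer}, made effective by Parent \cite{par}.

\begin{lemma}\label{small}
If $g(M)\leq1$, then $N$ is bounded.
\end{lemma}
{\bf Proof.} By Dickson's list \cite[II, \S8]{hup}, a finite subgroup of $PGL_2(\bar k)$ is solvable of derived length at most three, or has a simple derived subgroup. The automorphism group of a curve of genus one has derived length at most four. So there are normal subgroups
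$$G^0=A_0\supset A_1\supset\dots\supset A_4=1$$
of $G$ such that each factor is abelian or is a simple subgroup of $GL_4(\bar k)$.

Let $n_j$ be the number of orbits of $A_j$, so $n_0\leq d$. Suppose that $n_j$ is bounded, and pass to the quotient by $A_{j+1}$. Proposition \ref{depth}, applied to the image of $A_j$, bounds its depth. By (\ref{inside}), $c(M')$ is bounded. Since $g(M')\leq1$, (A2) bounds $|G'|$, and therefore $n_{j+1}$. Finally $N=n_4$. $\Box$

\medskip
Let $C$ be the bound given by Lemma \ref{small}, and suppose that $N>C$. Take a $C$-minimal quotient. Then $g(M')\geq2$.

Consider a minimal normal subgroup of $G'$. By Proposition \ref{large} and Lemma \ref{simple}, it is abelian or is a power of a simple group which is linear of bounded dimension. Proposition \ref{depth} and (\ref{inside}) give $M'\subset L_r$ with $r$ bounded. By Lemma \ref{genus} and the Hurwitz formula, $g(M')$, $c(M')$ and $[L_r:M']$ are bounded.

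A curve of genus $g\geq2$ has at most $100g^4$ automorphisms in any characteristic \cite{sti}. So $|G'|$ is bounded, and so is
$$N\leq[L_r:K]=[L_r:M']\,|G'|.$$
This proves Theorem \ref{main} for $n=1$, with a bound depending only on $k,d,b$. $\Box$

\section{Proof of Theorem \ref{main} for surfaces}\label{ssurf}
Now $n=2$ and $k$ is finitely generated over $\Q$. Here ``bounded'' means bounded by a number computable from $L,K_1,\dots,K_s$. For bounded $r$ we can compute $L_r$, a smooth projective model of it, and the usual invariants of this model.

We divide function fields in two variables into three types, according to the geometric components of their smooth models:
\begin{itemize}
\item[I.] surfaces of general type;
\item[II.] surfaces of Kodaira dimension one, and ruled surfaces over a curve of genus at least two;
\item[III.] rational surfaces, ruled surfaces over a curve of genus one, and surfaces of Kodaira dimension zero.
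\end{itemize}
A subfield of finite index in a field of type III is again of type III.

\subsection{Quotients of types I and III}
\begin{lemma}\label{gen}
There is a computable $a$ such that, if some quotient is of type I and has depth at most $r$, then $N\leq42^2a^{r+1}$.
\end{lemma}
{\bf Proof.} Let $X$ be a smooth projective model of $L$, with a very ample divisor $\Theta$. Choose open sets $U_i\subset X$ and finite \'etale maps $\varphi_i:U_i\to Y_i$ inducing the inclusions $K_i\subset L$. Let $D_r\subset X$ be the reduced branch curve of $L_r/L$. By the definition of $L_{r+1}$,
$$D_{r+1}\subset\bigcup_i\Big((X\setminus U_i)\cup\varphi_i^{-1}\varphi_i(D_r\cap U_i)\Big).$$
Resolve the closure of $U_i\times_{Y_i}U_i$ in $X\times X$, and let $p_1,p_2$ be the projections. The transform of a curve $D$ has degree at most
$$p_1^*D\cdot p_2^*\Theta=D\cdot p_{1*}p_2^*\Theta\leq a_1\,D\cdot\Theta,$$
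where $a_1$ is chosen so that $a_1\Theta-p_{1*}p_2^*\Theta$ is ample. Hence $D_r\cdot\Theta\leq a_2^r$ for a computable $a_2$.

Let ${\rm vol}(E)$ be the canonical volume of a smooth model of $E$, summed over its geometric components. The canonical divisor of the normalization of $X$ in $L_r$ is at most the pull-back of $K_X+D_r$. The Hodge index theorem gives ${\rm vol}(K_X+D_r)\leq((K_X+D_r)\cdot\Theta)^2$. So for a computable $a$,
$${\rm vol}(L_r)\leq a^{r+1}[L_r:L].$$

By Xiao's theorem \cite{xiao}, a minimal surface of general type has at most $42^2c_1^2$ automorphisms. Thus $|G'|\leq42^2\,{\rm vol}(M')$. Since $M'\subset L_r$,
$$N[L_r:L]=[L_r:M']\,|G'|\leq42^2\,{\rm vol}(L_r)\leq42^2a^{r+1}[L_r:L].\quad\Box$$

\medskip
The case analysis in the next lemma follows the method of Serre \cite{ser} and Prokhorov--Shramov \cite{ps}.
\begin{lemma}\label{arith}
Given $r$, one can compute a bound for the order of every finite group of $k$-automorphisms of every subfield $E\subset L_r$ of type III containing $k$.
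\end{lemma}
{\bf Proof.} Let $k_r$ be the constant field of $L_r$. Passing to a subgroup of index at most $c(L_r)$ and replacing $E$ by $Ek_r$, we may assume that the group is defined over $k_r$.

Suppose that the group preserves a fibration, with connected fibers, whose base and generic fiber both have genus at most one. Its action on the base is bounded by (A2). The kernel acts faithfully on the generic fiber. After extending the ground field of this fiber to $L_r$, we bound the kernel by (A2) over the finitely generated field $L_r$. This covers bielliptic surfaces and ruled surfaces over a curve of genus one, through their Albanese fibrations.

For a geometrically rational surface, an equivariant minimal model over $k_r$ is a conic bundle or a del Pezzo surface \cite{isk}. Conic bundles have just been treated. On a del Pezzo surface the group acts faithfully on the sections of the third anticanonical power. This space has dimension at most $55$, so (A1) applies.

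For a K3 surface the action on $H^2(\,\cdot\,,\Z)$ is faithful, and Minkowski's theorem gives an absolute bound. Enriques surfaces reduce to their K3 covers.

There remains a torsor under an abelian surface $\cal A$. By Minkowski's theorem for $GL_4(\Z)$, a subgroup of bounded index consists of translations by torsion points in ${\cal A}(k_r)$. The surface $\cal A$ is a quotient of the Jacobian of a smooth hyperplane section of a model of $L_r$. Spread this curve out over a normal ring of finite type over $\Z$ with fraction field $k_r$, and choose two closed points of good reduction with different residue characteristics. At each of them, the characteristic polynomial of Frobenius for $\cal A$ divides that for the Jacobian. Hence the part of $|{\cal A}(k_r)_{\rm tors}|$ prime to the residue characteristic divides the number of points of the reduced Jacobian. The two points together give the required bound. $\Box$

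\begin{lemma}\label{special}
There is a computable $C$ such that every quotient of type III has at most $C$ vertices.
\end{lemma}
{\bf Proof.} There is an absolute constant $J$ such that, in any finite group of birational automorphisms of a complex surface of type III, the solvable radical has index and derived length at most $J$. For rational surfaces this follows from Serre's theorem that such a group has an abelian normal subgroup of bounded index \cite{ser}. For abelian, K3 and Enriques surfaces it follows from the preceding proof. In the other cases the Albanese fibration presents the group as an extension of two groups, each of which is solvable of derived length at most three or alternating of degree five.

For a quotient of type III, let $A_0\supset\dots\supset A_J=1$ be the derived series of the solvable radical of $(G')^0$. Let $n_j$ be the number of orbits of $A_j$, so that $n_0\leq dJ$. By Proposition \ref{depth}(i), the further quotient by $A_{j+1}$ has depth at most $3n_j$. Its field is of type III and lies in $L_{3n_j}$. Lemma \ref{arith} then bounds $n_{j+1}$ in terms of $n_j$. After $J$ steps we obtain a bound for the number $n_J$ of vertices. $\Box$

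\subsection{The bound for $N$}
Take $C$ from Lemma \ref{special}, suppose that $N>C$, and choose a $C$-minimal quotient. It is of type I or II.

In type II, let $W$ be the $k$-space of regular $86$-canonical forms of $M'$ if the Kodaira dimension is one, and of regular one-forms if the surface is ruled. The ratios of elements of $W$ generate a field of transcendence degree one; in the first case this is Iitaka's theorem \cite{iit}. Let $E$ be the algebraic closure of that field in $M'$. It is $G'$-stable, and $M'/E$ has genus at most one.

\medskip\noindent
{\em The depth is bounded.} Let $S$ be a minimal normal subgroup of $G'$. By Proposition \ref{depth} and Lemma \ref{simple}, it suffices to bound the degree $m$ when $S\simeq T^l$ with $T$ alternating or classical. We may assume that $\Lambda(T)>1$ and that $T$ is not alternating of degree five. The depth is then at most $10Cd\mu(T)$.

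In type I, (\ref{primes}) shows that $\Lambda(T)$ divides $N$. Lemma \ref{gen} gives
$$\Lambda(T)\leq42^2a^{1+10Cd\mu(T)},$$
which bounds $m$ by Lemma \ref{simple}.

In type II, let $A$ be the kernel of the action of $G'$ on $E$. It acts faithfully on a curve of genus at most one in characteristic zero, so $S\cap A=1$. Also $S\cap\hat A=1$, because the prime factors of $[\hat A:A]$ are at most $d$. The group $G'/\hat A$ acts faithfully on $E^{\hat A}$. Together with the images of $H$ and the $H_i$, it defines data as in Section \ref{scurves}, in which the role of $L$ is played by $E\cap L'$. This field has genus at most the irregularity of $L$, and constant field of degree at most $c(L)$. The image of $S$ is normal and has at most $C$ orbits. So Proposition \ref{large} bounds $m$.

\medskip\noindent
{\em Conclusion.} We now have $M'\subset L_r$ with $r$ bounded. In type I, Lemma \ref{gen} bounds $N$.

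In type II, let $X_r$ be a smooth projective model of $L_r$, with a very ample divisor $\Theta$. The space $W$ embeds in $H^0(X_r,{\cal E})$, where $\cal E$ is $K_{X_r}^{\otimes86}$ or $\Omega^1_{X_r}$. Its dimension is bounded, so by (A1) the image of $G'$ in $GL(W)$ has bounded order $w$.

Choose a ratio $u$ of two elements of $W$ which is transcendental over $k$. It has at most $w$ conjugates under $G'$, and these are again such ratios. One of their elementary symmetric functions, say $f$, is transcendental over $k$, and $f\in K$.

Choose $h$ such that ${\cal E}^*(h\Theta)$ is globally generated. Each conjugate of $u$ is a ratio of two sections of $h\Theta$. So $f$ is a ratio of two sections of $wh\Theta$, and the general fiber of $f$ on $X_r$ has bounded degree. Consequently $L_r$, regarded as a function field in one variable over $k(f)$, has bounded genus and a constant field of bounded degree. The same is true of its subfield $L$.

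All the $K_i$ contain $k(f)$, and $k(f)$ is isomorphic to the fixed field $k(t)$. Section \ref{scurves}, applied over this ground field, bounds $N$. The proof of Theorem \ref{main} is complete. $\Box$

\appendix
\section{Finite simple groups}
We refer to \cite{kl} for the classical groups. Let $T$ be a non-abelian simple group of one of the following two kinds, with $m\geq20$.
\begin{itemize}
\item $T$ is alternating of degree $m$. We put $\mu(T)=m$ and let $U$ be the alternating group of degree $\lfloor m/2\rfloor$.
\item $T$ is linear, unitary, symplectic or orthogonal over $\F_Q$, of characteristic $\ell$, and its irreducible natural module has dimension $m$. We call $m$ the degree of $T$, and put $\mu(T)=m\log_2Q$ and $U=SL_a(\F_Q)$ with $a=\lfloor m/4\rfloor-1$.
\end{itemize}
Let $\Lambda(T)$ be the largest divisor of $|U|$ whose prime factors are greater than $d$ and different from $p$ and, in the classical case, from $\ell$. For smaller $m$ we put $\Lambda(T)=1$.
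\begin{lemma}\label{simple}\mbox{ }
\begin{itemize}
\item[(i)] Given $m_0$, one can compute $m_1$ such that every non-abelian finite simple group is alternating or classical of degree at least $m_0$, or embeds in $GL_{m_1}$ over some field.
\item[(ii)] For $T$ as above, a Sylow subgroup for a prime $t\neq\ell$ has order at most $2^{3\mu(T)}$.
\item[(iii)] $T$ contains $U\times U$.
\item[(iv)] For fixed $d$, $(\log\Lambda(T))/\mu(T)\to\infty$ as $m\to\infty$, effectively and uniformly in $Q$ and $p$.
\end{itemize}
\end{lemma}
{\bf Proof.} (i) This follows from the classification. A classical group of degree $m$ acts faithfully by conjugation on $m\times m$ matrices. Exceptional groups have faithful representations of dimension at most $248$, and only finitely many other groups remain.

(ii) The $t$-part of $m!$ is at most $2^m$, which settles the alternating case. A classical group is a section of $GL_m(\F_{Q^2})$. If $e$ is the order of $Q^2$ modulo $t$, then $(Q^{2ej}-1)_t=(Q^{2e}-1)_t\,j_t$. This holds for $t=2$ as well, since then $Q^2\equiv1\pmod4$. The $t$-part of $\prod_{i\leq m}(Q^{2i}-1)$ is therefore at most $Q^{2m}2^m\leq2^{3\mu(T)}$.

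(iii) The alternating and linear cases are immediate. In the other cases the Witt index is at least $m/2-1\geq2a$. The stabilizer of two dual totally singular subspaces of dimension $2a$ contains $SL_{2a}(\F_Q)\supset U\times U$. This subgroup acts trivially on the non-zero orthogonal complement of their sum, so it contains no non-trivial scalar.

(iv) By (ii) and (iii), $\Lambda(T)$ is at least $2^{-3(d+1)\mu(T)}$ times $\lfloor m/2\rfloor!/2$ in the alternating case, and at least $2^{-3(d+1)\mu(T)}$ times
$$\prod_{i=2}^a(Q^i-1)\geq Q^{a(a-1)/2}$$
in the classical case. $\Box$

\section{How far can the hypotheses be relaxed?}
The dependence of $N_0$ on the ground field cannot be removed, as the following well known example shows.

\medskip\noindent
{\bf Example.} Let $L=k(x)$, $K_1=k(x+1/x)$ and $K_2=k(x+\zeta/x)$, where $\zeta\in k$ has multiplicative order $m$. The involutions $x\mapsto1/x$ and $x\mapsto\zeta/x$ generate a group of order $2m$. Thus $[L:K]=2m$, although both subfields have index two.

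\medskip
The group theory of Section \ref{sgraph} holds in any transcendence degree. For $n\geq3$, however, we have no substitute for Lemmas \ref{arith} and \ref{special} when a quotient is a Calabi--Yau variety, and we leave that case open. For $n=2$ and $[L:K]=\infty$, the field $K$ may have transcendence degree zero or one. The group generated by the correspondences is then infinite, and our argument does not distinguish these two possibilities.

\end{document}
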